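\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Automorphism groups of free linear algebras]{On automorphism groups of free linear algebras of countable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the free algebra of countably infinite rank in a variety of linear algebras over an uncountable field.
We prove that every representation of the abstract group $\Aut F$ in a space of countable dimension extends to
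the monoid $\End F$, and so comes from a functor on the category of finitely generated free algebras. With the
help of this theorem all isomorphisms between such groups are found. In particular: 1) every automorphism of the
group $\Aut \CC[x_1,x_2,\ldots]$ is semi-inner; 2) the same holds for the free Lie algebra and, up to the mirror
automorphism, for the free associative algebra.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\V$ be a variety of linear algebras over a field $K$, and let $F$ be a free algebra of $\V$. Consider the
category $\Theta^0(\V)$ of finitely generated free $\V$-algebras, the monoid $\End F$ and the group $\Aut F$. For
each of them one wants to know its automorphisms, and how much it remembers about $\V$. For the category this
question comes from universal algebraic geometry, where it governs when two algebras have the same geometry
\cite{Pl}. Here we answer it for the group, when $F$ has countably infinite rank and $K$ is uncountable.

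The category was treated in \cite{MPP} for Lie algebras, and by Plotkin and Zhitomirski \cite{PZ} for associative
algebras. The monoid was treated in \cite{BBL,BL} for associative and commutative algebras of finite rank. These
proofs depend on non-invertible homomorphisms, and much less is known about the group. D\'eserti \cite{De} showed
that the automorphisms of $\Aut\CC[x,y]$ are semi-inner. In higher finite rank, Kraft and Stampfli \cite{KS}
proved this for the restriction to the tame subgroup, and automorphisms respecting the ind-group structure are
described in \cite{KYE}. In infinite rank the answer is classical for vector spaces \cite{OM}, and Tolstykh
obtained it for free groups and some relatively free groups \cite{To1,To2}. We know of no earlier description of
the abstract automorphisms of the whole group for a polynomial or free associative algebra in more than two
variables, whether finitely or infinitely many.

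Recall that an additive map $s$ between vector spaces is \emph{semilinear} if $s(\lambda u)=\tau(\lambda)s(u)$
for an isomorphism $\tau$ of the ground fields. An automorphism of the group $\Aut F$ is \emph{semi-inner} if it
is the conjugation by a semilinear automorphism of $F$.

Our method is to recover the non-invertible endomorphisms from the group. Let $\Aut F$ act linearly on a space $M$
of countable dimension. No continuity is assumed.

1. For each $v\in M$, the vector $gv$ depends only on the values of $g$ at finitely many free generators
(Lemma~\ref{support}). This preparatory step is in the spirit of the small index property \cite{DNT,BE,To3}. It
uses a variant of Anderson's commutator trick \cite{An}.

2. Thus $gv=f(w)$ for a finite tuple $w$ of elements of $F$. The vectors $f(w+cz)$, $c\in K$, are too many to be
linearly independent. One linear relation between them is a functional equation for $f$. The classical
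elimination argument for such equations (see \cite{Sz}) shows that all finite differences of $f$ of some order
vanish (Lemma~\ref{difference}). This is the decisive step.

3. The function $f$ is given only on tuples that are part of a basis. The difference equation extends it uniquely
to all tuples (Lemma~\ref{extend}), much as in the self-correction of polynomials \cite{RS}. So $\End F$ acts on
$M$.

4. Let $M$ be another free algebra, on which $\Aut F$ acts through an isomorphism of automorphism groups. We then
obtain an isomorphism of endomorphism monoids. After finding the right basis in $M$, we finish with the main
function and the derivative operations introduced in \cite[Section 2]{PZ}.

The main results are the following. Theorem~\ref{rigid} says that every representation of $\Aut F$ of countable
dimension, over any field, extends to a polynomial representation of $\End F$. Theorem~\ref{monoid} says that
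every isomorphism $\Aut F\to\Aut F'$ extends to an isomorphism $\End F\to\End F'$. Theorem~\ref{main} shows, when
scalars are the only linear unary operations, that it is the conjugation by a semilinear bijection which carries
operations to multilinear derivative operations. In particular, the group alone determines the field and the
category $\Theta^0(\V)$. Theorem~\ref{classical} gives
\[
\Out(\Aut K[x_1,x_2,\ldots])\cong\Aut K,\qquad
\Out(\Aut K\langle x_1,x_2,\ldots\rangle)\cong\Aut K\times\Z/2,
\]
and the first of these answers also for the free Lie algebra. The problem in finite rank, and the problem over
countable fields, are not settled here.

\section{BASIC RESULTS}

\subsection{Objects}
A \emph{linear algebra} is a vector space with at most countably many multilinear operations. Constants are
allowed, as operations of arity $0$. Throughout, $K$ is an uncountable field, $\V$ is a nontrivial variety of
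linear algebras over $K$, and $F$ is the free $\V$-algebra on a countably infinite set $X$. The dimension of $F$
is countable. Since $K$ is infinite, $F$ is graded by the degree in each $x\in X$. We write $F_n$ for the
component of total degree $n$, and $\supp u$ for the finite set of generators occurring in $u$. For $Y\subseteq
X$, let $F(Y)$ be the subalgebra generated by $Y$, and let $\e_Y$ be the endomorphism fixing $Y$ and sending
$X\setminus Y$ to $0$.

Put $G=\Aut F$, and let $S=\Sym X\le G$. The pointwise stabilizers of $\Sigma\subset X$ are denoted by
$G_{(\Sigma)}$ and $S_{(\Sigma)}$. Maps act on the left. Two facts about $S$ will be quoted.

(S1) If $H\le S$ has countable index, then there is a finite $\Sigma\subset X$ such that $H$ contains
$S_{(\Sigma)}$ and leaves the set $\Sigma$ invariant \cite[Theorem 1]{DNT}.

(S2) Let $H\le S$, and let $Y$ be an infinite subset of $X$ with infinite complement. If every permutation of $Y$
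is induced by an element of $H$, then $S$ is generated by $H$ and one more element \cite[Lemma 2.4]{MN}.

\subsection{Two factorizations}

\begin{lem}\label{hotel}
Let $g\in G$, let $A\subset F$ be finite, and let $Z\subset X$ be a finite set missing the supports of the
elements of $A\cup gA$. Then some $g'\in G$ agrees with $g$ on $A$ and fixes $Z$ pointwise.
\end{lem}
\begin{proof}
Take a bijection $j:X\to X\setminus Z$ that is the identity on these supports, and regard it as an isomorphism
$F\to F(X\setminus Z)$. Let $g'$ be $jgj^{-1}$ on $X\setminus Z$ and the identity on $Z$.
\end{proof}

\begin{lem}\label{two}
Let $\Sigma\subset X$ be finite. Every $g\in G_{(\Sigma)}$ is a product of two elements of $G_{(\Sigma)}$, each of
which fixes infinitely many elements of $X$.
\end{lem}
\begin{proof}
Write $X=\{x_0,x_1,\ldots\}$. We construct finite subsets $\Sigma=A_0\subset A_1\subset\cdots$ of $F$ and
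automorphisms $\beta_0=1,\beta_1,\ldots$ such that $\beta_{n+1}$ agrees with $\beta_n$ on $A_n$.

By Lemma~\ref{hotel}, some $\beta'\in G$ agrees with $\beta_n$ on $A_n$ and fixes an element $z_n\in X\setminus
A_n$. By the same lemma, some $\gamma\in G$ agrees with $g^{-1}\beta'$ on $A_n\cup\{z_n\}$ and fixes an element
$y_n\in X\setminus A_n$. Put
\[
\beta_{n+1}=g\gamma,\qquad A_{n+1}=A_n\cup\{z_n,\,y_n,\,x_n,\,\beta_{n+1}^{-1}x_n\}.
\]
The $\beta_n$ converge pointwise to an endomorphism $\beta$, which agrees with $\beta_n$ on $A_n$. It is injective
as a pointwise limit of injections, and its image contains every $x_n$. So $\beta\in G_{(\Sigma)}$. Finally,
$\beta$ fixes all $z_n$, and $\beta^{-1}g$ fixes all $y_n$.
\end{proof}

\begin{lem}\label{commutator}
Let $\Sigma\subset X$ be finite, and let $g\in G_{(\Sigma)}$ fix infinitely many elements of $X$. Then there are
$a,b\in S_{(\Sigma)}$ and $k\in G$ such that $a$ has no finite orbit on $X\setminus\Sigma$ and
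\[
ka=ak,\qquad g=b^{-1}kbk^{-1}.
\]
\end{lem}
\begin{proof}
Write $X=\Sigma\sqcup N\sqcup Y$, where $N=\{m_1,m_2,\ldots\}$ and $Y$ are infinite and $g$ fixes $Y$ pointwise.
Put $u_i=g^{-1}m_i$. Split $Y$ into infinite sets $Y_0,Y_1,\ldots$. After moving finitely many elements of each
$Y_i$, $i\ge1$, into $Y_0$, we may assume that $Y_i$ misses the supports of $u_1,\ldots,u_i$. Thus
\begin{equation}\label{triangular}
\supp u_i\subseteq\Sigma\cup N\cup Y_0\cup\cdots\cup Y_{i-1}.
\end{equation}

Let $\Lambda$ be the free group on $a,b$. Let $\Lambda_+$ consist of the reduced words whose rightmost letter is
$b$, and put $\Lambda_-=\Lambda\setminus\Lambda_+$. For $i\ge1$, label the elements of $Y_i$ bijectively by the
symbols $\mu m_i$ with $\mu\in\Lambda_+$. Label the elements of $Y_0$ by the symbols $\mu m_i$ with
$1\ne\mu\in\Lambda_-$ and $i\ge1$. Then $\Lambda$ acts freely on $X\setminus\Sigma=\Lambda N$, and we regard it as
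a subgroup of $S_{(\Sigma)}$.

Define a second homomorphism $\Lambda\to G$, $\mu\mapsto\tilde\mu$, by $\tilde a=a$ and $\tilde b=bg$. Then
$\tilde b$ agrees with $b$ on $X\setminus N$, its inverse agrees with $b^{-1}$ on $X\setminus bN$, and $\tilde
bu_i=bm_i$. Applying the letters of a reduced word from right to left, we get
\begin{equation}\label{twisted}
\tilde\mu m_i=\mu m_i\quad(\mu\in\Lambda_-),\qquad \tilde\mu u_i=\mu m_i\quad(\mu\in\Lambda_+).
\end{equation}

Let $k$ be the endomorphism fixing $\Sigma$ with $k(\mu m_i)=\tilde\mu m_i$. Then $k\mu=\tilde\mu k$ for all
$\mu$. The image of $k$ is therefore invariant under all $\tilde\mu$, and by \eqref{twisted} it contains
$\Sigma\cup N\cup Y_0$. If it contains $Y_0,\ldots,Y_{i-1}$, then it contains $u_i$ by \eqref{triangular}, and
hence $Y_i$ by \eqref{twisted}. So $k$ is surjective.

Let $l$ be the endomorphism that fixes $\Sigma\cup N\cup Y_0$ pointwise and satisfies
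\[
l(\mu m_i)=\mu\, l(u_i)\qquad(\mu\in\Lambda_+).
\]
By \eqref{triangular}, this is a valid recursion on $i$. The elements $\mu$ and $a\mu$ always lie in the same one
of the sets $\Lambda_\pm$, so $l\tilde a=al$. The same is true of $\mu$ and $b\mu$ when $\mu\neq1$, so $l\tilde b$
and $bl$ agree on $\Sigma\cup Y$. They also agree on each $u_i$, since $l(\tilde bu_i)=l(bm_i)=b\,l(u_i)$. These
elements form the basis $g^{-1}X$, so $l\tilde b=bl$.

Hence $lk$ commutes with $\Lambda$. It fixes $\Sigma\cup N$ pointwise, so $lk=1$. Thus $k\in G$, $kak^{-1}=a$ and
$kbk^{-1}=bg$.
\end{proof}

\subsection{Supports}
Until the end of this section, $M$ is a vector space of at most countable dimension over an arbitrary field $L$,
and $G$ acts on $M$ by linear maps.

\begin{lem}\label{orbits}
All orbits of $S$ on $M$ are countable.
\end{lem}
\begin{proof}
Choose a prime $q\neq\operatorname{char}L$. Let $E\le S$ be an elementary abelian $q$-group, and let $v\in M$. The
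commutative algebra $R=L[E]/\operatorname{Ann}v$ has at most countable dimension. So it is a countable union of
images of group algebras of finite subgroups of $E$. Each such image is a finite product of fields, and contains
only finitely many solutions of $r^q=1$. Therefore the image of $E$ in $R$ is countable, and so is the orbit $Ev$.

Identify $X$ with $A\times A$, where $A$ is a countably infinite elementary abelian $q$-group. As in \cite{Ab},
consider the elementary abelian $q$-groups $E_1$ and $E_2$ of all permutations of the forms
\[
(s,t)\mapsto(s,t+h(s))\quad\text{and}\quad(s,t)\mapsto(s+h(t),t),
\]
where $h:A\to A$ is any function. For every permutation $\pi$ of $A$, a product of three such maps acts by
\[
(s,0)\mapsto(s,\pi s)\mapsto(\pi s,\pi s)\mapsto(\pi s,0).
\]
By (S2), $S$ is generated by $E_1$, $E_2$ and a cyclic subgroup. Each of these three groups has only countable
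orbits on $M$. Hence the same is true of $S$.
\end{proof}

\begin{lem}\label{support}
Every $v\in M$ is fixed by $G_{(\Sigma)}$ for some finite $\Sigma\subset X$.
\end{lem}
\begin{proof}
By Lemma~\ref{orbits}, (S1) applies to the stabilizer in $S$ of every vector. Choose a finite $\Sigma$ such that
$v$ belongs to the space $M^\Sigma$ of vectors fixed by $S_{(\Sigma)}$.

Suppose that $a\in S_{(\Sigma)}$ has no finite orbit outside $\Sigma$. If $a$ fixes a vector $v'$, then the finite
set attached to $v'$ by (S1) is $a$-invariant, and so lies in $\Sigma$. Thus the fixed space of $a$ is exactly
$M^\Sigma$.

Now let $g=b^{-1}kbk^{-1}$ be as in Lemma~\ref{commutator}. Since $k$ commutes with $a$, it maps $M^\Sigma$ onto
itself. Since $b$ acts trivially on $M^\Sigma$, so does $g$. By Lemma~\ref{two}, such elements $g$ generate
$G_{(\Sigma)}$.
\end{proof}

\subsection{Polynomial maps}
Let $p:A\to B$ be a map of abelian groups, and put $\Delta_hp(w)=p(w+h)-p(w)$. Writing $h_I=\sum_{i\in I}h_i$, we
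have
\begin{equation}\label{cube}
\Delta_{h_1}\cdots\Delta_{h_d}p(w)=(-1)^d\sum_{I\subseteq\{1,\ldots,d\}}(-1)^{|I|}p(w+h_I).
\end{equation}
The map $p$ is called \emph{polynomial} if, for some $d$, this expression vanishes identically.

A composite of polynomial maps is polynomial, and so is the result of substituting polynomial maps into a
multiadditive map. Indeed, \eqref{cube} involves only finitely many elements at a time, so it suffices to consider
finitely generated free abelian domains. There Newton's interpolation formula writes $p$ as a combination of
integer-valued polynomials of degree less than $d$, with coefficients in $B$. Substitution gives a degree bound
that does not depend on the rank.

\begin{defn}
A map $p:\End F\to B$ is \emph{polynomial} if, for some finite $\Sigma\subset X$, the value $p(\phi)$ depends only
on the restriction $\phi|_\Sigma\in F^\Sigma$ and is a polynomial function of it.
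\end{defn}

For example, $\phi\mapsto\phi(u)$ is polynomial for each $u\in F$, because the operations of $F$ are multilinear.

Fix a finite nonempty set $\Sigma\subset X$. Elements of $F^\Sigma$ will be called \emph{tuples}, and injections
$\Sigma\to X$ will be called \emph{blocks}. A block is \emph{fresh} for a tuple if its image misses the supports
of the entries of that tuple. A list of tuples is \emph{primitive} if it is the image of a list of pairwise
disjoint blocks under an element of $G$. Thus a single tuple is primitive exactly when it is the restriction of an
automorphism to $\Sigma$. The group $G$ is transitive on the primitive lists of each length. We shall use two
ways of producing such lists.

(P1) Linear combinations of the members of a primitive list again form a primitive list, provided their
coefficient vectors are linearly independent over $K$. To see this, compose with a linear change of variables.

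(P2) If $z_1,\ldots,z_r$ are disjoint blocks and $z_j$ is fresh for $w_i$ whenever $j\ge i$, then
$(z_1+w_1,\ldots,z_r+w_r)$ is primitive. Indeed, it is the image of $(z_1,\ldots,z_r)$ under $e_r\cdots e_1$, where
$e_i$ is the automorphism $z_i\mapsto z_i+w_i$.

\begin{lem}\label{dense}
Two polynomial maps on $\End F$ that agree on $G$ are equal.
\end{lem}
\begin{proof}
Their difference is given by a polynomial map $p$ on some $F^\Sigma$ that vanishes on primitive tuples. Given any
tuple $w$, take disjoint blocks $z_1,\ldots,z_d$ fresh for $w$. By (P2), $w+z_I$ is primitive for every nonempty
$I$. For large $d$, formula \eqref{cube} then gives $p(w)=0$.
\end{proof}

\subsection{Extension to endomorphisms}
Fix a nonzero $v\in M$, and a finite nonempty $\Sigma$ such that $G_{(\Sigma)}$ fixes $v$. The formula
$f(g|_\Sigma)=gv$ defines a function $f$ on primitive tuples, and $f(gw)=gf(w)$ for $g\in G$. We use the notation
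\eqref{cube} for $f$ whenever all $2^d$ arguments are primitive.

\begin{lem}\label{difference}
There is $d\ge1$ such that $\Delta_{h_1}\cdots\Delta_{h_d}f(w)=0$ for every primitive list $(w,h_1,\ldots,h_d)$.
\end{lem}
\begin{proof}
Take a primitive pair $(w,z)$. The uncountable family of nonzero vectors $f(w+cz)$, $c\in K$, is linearly
dependent. So there are $d\ge1$, distinct $c_0,\ldots,c_d\in K$ and nonzero $r_0,\ldots,r_d\in L$ with
\begin{equation}\label{functional}
\sum_{j=0}^d r_j\,f(w+c_jz)=0.
\end{equation}
Applying elements of $G$, we see that \eqref{functional} holds for every primitive pair.

Let $(w,z,y_1,\ldots,y_d)$ be a primitive list, and let $I\subseteq\{1,\ldots,d\}$. By (P1), we may apply
\eqref{functional} to the pair $(w-\sum_{i\in I}c_iy_i,\ z+y_I)$. This gives
\[
\sum_{j=0}^d r_j\,f\Bigl(w+c_jz+\sum_{i\in I}(c_j-c_i)y_i\Bigr)=0.
\]
Multiply by $(-1)^{|I|}$ and sum over $I$. For $j\ge1$, the argument of $f$ does not depend on whether $j\in I$,
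so these terms cancel in pairs. What remains is
\[
\Delta_{h_1}\cdots\Delta_{h_d}f(w+c_0z)=0,\qquad h_i=(c_0-c_i)y_i.
\]
The list $(w+c_0z,h_1,\ldots,h_d)$ is primitive by (P1). Since $G$ is transitive on such lists, the lemma follows.
\end{proof}

\begin{lem}\label{extend}
The function $f$ extends to a polynomial map $F^\Sigma\to M$.
\end{lem}
\begin{proof}
Let $d$ be as in Lemma~\ref{difference}. We first show that, for arbitrary tuples $w,h_1,\ldots,h_d$ and a block
$z$ fresh for all of them,
\begin{equation}\label{fresh}
\Delta_{h_1}\cdots\Delta_{h_d}f(z+w)=0.
\end{equation}
Take disjoint blocks $y_1,\ldots,y_d$ that are fresh for $z,w,h_1,\ldots,h_d$. The operator $\Delta_{h_i}$ equals
$\Delta_{y_i+h_i}-\Delta_{y_i}$ composed with the translation by $-y_i$. So the left side of \eqref{fresh} is a
signed sum of expressions
\[
\Delta_{k_1}\cdots\Delta_{k_d}f(z+w-y_1-\cdots-y_d),\qquad k_i\in\{y_i,\ y_i+h_i\}.
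\]
Each of them vanishes by (P2) and Lemma~\ref{difference}.

For any tuple $w$, choose disjoint blocks $z_1,\ldots,z_d$ fresh for $w$ and put
\[
\hat f(w)=-\sum_{I\ne\varnothing}(-1)^{|I|}f(w+z_I).
\]
This does not depend on the choice of blocks. Indeed, let $z'_1,\ldots,z'_d$ be another choice. By passing through
a third one, we may assume that it is disjoint from the first. Consider
\[
\sum_{I,J\neq\varnothing}(-1)^{|I|+|J|}f(w+z_I+z'_J).
\]
Summing first over $J$ and using \eqref{fresh}, we get the value defined by the $z_i$. Summing first over $I$, we
get the value defined by the $z'_j$.

If $w$ is primitive, choose the $z_i$ disjoint from $\Sigma$ as well. The list $(w,z_1,\ldots,z_d)$ is then
primitive by Lemma~\ref{hotel}, so $\hat f(w)=f(w)$ by Lemma~\ref{difference}. Finally, given arbitrary
$w,h_1,\ldots,h_d$, choose the $z_i$ fresh for all of them. Then \eqref{fresh} gives
\[
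\Delta_{h_1}\cdots\Delta_{h_d}\hat f(w)=-\sum_{I\neq\varnothing}(-1)^{|I|}\Delta_{h_1}\cdots\Delta_{h_d}f(w+z_I)=0.
\qedhere
\]
\end{proof}

\begin{thm}\label{rigid}
Let $F$ be the free algebra of countably infinite rank in a variety of linear algebras over an uncountable field.
Let the abstract group $\Aut F$ act linearly on a vector space $M$ of at most countable dimension over any field.
Then this action extends in exactly one way to a linear action of the monoid $\End F$ for which all the maps
$\phi\mapsto\phi v$, $v\in M$, are polynomial. Every multilinear operation on $M$ that is preserved by $\Aut F$ is
preserved by $\End F$.
\end{thm}
\begin{proof}
By Lemmas~\ref{support} and~\ref{extend}, each map $g\mapsto gv$ extends to a polynomial map $\phi\mapsto\phi v$.
By Lemma~\ref{dense}, the extension is unique and $\phi v$ is linear in $v$. Let $\omega$ be a multilinear
operation preserved by $G$. Both $\phi\,\omega(v_1,\ldots,v_n)$ and $\omega(\phi v_1,\ldots,\phi v_n)$ are
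polynomial in $\phi$, and they agree on $G$. Hence they are equal.

It remains to check that $(\phi\psi)v=\phi(\psi v)$. This holds for $\phi,\psi\in G$. For fixed $\phi\in G$, both
sides are polynomial in $\psi$, so the identity holds for all $\psi\in\End F$. Now fix $\psi\in\End F$. Each
$\phi(\psi x)$, $x\in X$, is polynomial in $\phi$, so both sides are polynomial in $\phi$. Hence the identity holds
for all $\phi$.
\end{proof}

Realize $\Theta^0(\V)$ as the category of the algebras $F(\Sigma)$, where $\Sigma\subset X$ is finite. A
homomorphism $\nu:F(\Sigma)\to F(\Sigma')$ gives an endomorphism $\nu\e_\Sigma$ of $F$, which maps $\e_\Sigma M$
into $\e_{\Sigma'}M$. Every vector lies in some $\e_\Sigma M$. We obtain the following.

\begin{cor}
Every representation of $\Aut F$ of at most countable dimension has the form $\varinjlim\Phi(F(\Sigma))$ for a
functor $\Phi$ from $\Theta^0(\V)$ to vector spaces. If $A$ is a countably generated linear algebra over any
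field, then every group homomorphism $\Aut F\to\Aut A$ extends to a monoid homomorphism $\End F\to\End A$.
\end{cor}

\subsection{Some simple examples}
\emph{Derivations of the field.} Let $F$ be a complex vector space with no further operations, and let $\partial$
be a nonzero derivation of $\CC$, applied to matrix entries. The map $g\mapsto g+\varepsilon\,\partial g$ defines
a representation on $F\otimes\CC[\varepsilon]/(\varepsilon^2)$. It is polynomial in our additive sense, but its
coefficients are not ordinary polynomials over $\CC$.

\emph{The dual space.} For the same $F$, the coordinate functional of $x\in X$ is moved by $y\mapsto y+x$ for every
$y\neq x$ in $X$. So Theorem~\ref{rigid} fails for the dual space, whose dimension is the continuum.

\emph{Countable fields.} If the ground field were countable, the permutation module with basis $F$ would have
countable dimension. Its orbit map at $x\in X$ has no polynomial extension, since the $2^d$ elements $x+z_I$ are
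distinct. So Theorem~\ref{rigid} needs an uncountable field.

\section{ISOMORPHISMS OF AUTOMORPHISM GROUPS}

\subsection{Endomorphism monoids}
Let $F'$ be the free algebra on a countably infinite set $X'$ in a nontrivial variety $\V'$ of linear algebras over
an uncountable field $K'$. The signatures of $\V$ and $\V'$ may differ.

\begin{thm}\label{monoid}
Every group isomorphism $\theta:\Aut F\to\Aut F'$ extends to a monoid isomorphism $T:\End F\to\End F'$ such that
the maps $\phi\mapsto T(\phi)u$, $u\in F'$, are polynomial.
\end{thm}
\begin{proof}
Apply Theorem~\ref{rigid} to the action of $\Aut F$ on $F'$ given by $\theta$, and to the action of $\Aut F'$ on
$F$ given by $\theta^{-1}$. We get monoid homomorphisms $T$ and $T'$. For $x\in X$, the element $T'(T\phi)x$ is a
polynomial function of finitely many elements $T(\phi)x'$ with $x'\in X'$. Hence it is polynomial in $\phi$. It
equals $\phi x$ for $\phi\in G$, and so for all $\phi$ by Lemma~\ref{dense}. Thus $T'T=1$, and by symmetry
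$TT'=1$.
\end{proof}

\begin{defn}
The variety $\V$ is \emph{connected} if $F_1=KX$, that is, if its only linear unary term operations are the
multiplications by scalars.
\end{defn}

This holds when all the operations have arity at least $2$. It also holds for varieties of algebras with one
multiplication and a unit. For the rest of the section, assume that $\V$ and $\V'$ are connected, and fix $\theta$
and $T$ as in Theorem~\ref{monoid}.

\subsection{Linear parts}
Put $o=\e_\varnothing$. We have $go=o$ for all $g\in G$. So the image of the idempotent $T(o)$ is fixed pointwise
by $\Aut F'$, and therefore lies in $F'_0$. Replacing each $x'\in X'$ by $x'-T(o)x'$, we may assume that $T(o)$
sends $X'$ to $0$.

Call an endomorphism $\phi$ of $F$ \emph{pointed} if $o\phi=o$, that is, if $\phi X\subseteq F_{\ge1}$. Define
pointed endomorphisms of $F'$ in the same way. The two classes correspond under $T$. A pointed endomorphism of
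$F'$ preserves all the spaces $F'_{\ge n}$. In particular it acts on
\[
W=F'_{\ge1}/F'_{\ge2}\cong K'X',
\]
and every linear map of $W$ arises in this way. For pointed $\phi\in\End F$, let $\bar\phi$ be the action of
$T(\phi)$ on $W$. Note that $\bar o=0$. We write $\e_x$ for $\e_{\{x\}}$.

\begin{lem}\label{sum}
Every $w\in W$ is the finite sum $\sum_{x\in X}\bar\e_xw$.
\end{lem}
\begin{proof}
Let $X=Y_1\sqcup\cdots\sqcup Y_r$. Partition $X'$ into $r$ infinite sets, and let $j_i\in\End F'$ map $X'$
bijectively onto the $i$th of them. Define $\rho\in\End F'$ by $\rho j_i=T(\e_{Y_i})$. Define $\sigma\in\End F$ by
$\sigma x=T^{-1}(j_i)x$ for $x\in Y_i$. Both are pointed. For $x\in Y_i$ we have
\[
T^{-1}(\rho)\sigma x=T^{-1}(\rho j_i)x=\e_{Y_i}x=x.
\]
Hence $\rho\,T(\sigma)=1$, and $\rho$ acts surjectively on $W$. Since $W=\sum j_iW$, it follows that
$W=\sum\bar\e_{Y_i}W$. The idempotents $\bar\e_{Y_i}$ are orthogonal, so their sum is the identity.

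Given $w$, choose a finite $\Sigma$ such that $\bar\phi w$ depends only on $\phi|_\Sigma$. Then $\bar\e_Yw=\bar
ow=0$ whenever $Y$ misses $\Sigma$. Now use the partition of $X$ into $X\setminus\Sigma$ and the points of
$\Sigma$.
\end{proof}

Fix $x_0\in X$. For $u\in F$, let $\alpha_u$ be the endomorphism sending $x_0$ to $u$ and the other generators to
$0$. Then $\phi\alpha_u=\alpha_{\phi u}$.

\begin{lem}\label{linear}
There are a field isomorphism $\tau:K\to K'$ and a basis $(w_x)_{x\in X}$ of $W$ with the following property. If
$\phi$ is pointed and $\phi x\equiv\sum_y\lambda_yy$ modulo $F_{\ge2}$, then $\bar\phi
w_x=\sum_y\tau(\lambda_y)w_y$.
\end{lem}
\begin{proof}
Put $W_x=\bar\e_xW$. By Lemma~\ref{sum}, $W=\bigoplus W_x$. The summands are permuted transitively by $S$, so they
are nonzero. For $u\in F_{\ge1}$, let $[u]:W_{x_0}\to W$ be the restriction of $\bar\alpha_u$. We have
\[
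[\phi u]=\bar\phi\,[u]\quad\text{for pointed }\phi,\qquad [u]=\sum_{y\in X}[\e_yu].
\]
The second formula gives $[y_1+y_2]=[y_1]+[y_2]$ for distinct $y_1,y_2\in X$. It also gives $[u]=0$ when $u$ is
multilinear in two or more generators. Applying pointed endomorphisms, we conclude that $u\mapsto[u]$ is additive
and vanishes on $F_{\ge2}$.

So $\tau(\lambda)=[\lambda x_0]$ defines a ring homomorphism $K\to\End_{K'}W_{x_0}$. Every linear map of $W_{x_0}$
is the restriction of some $\bar\e_{x_0}\bar\phi$, and so equals $[\e_{x_0}\phi x_0]$. Since $\V$ is connected,
this is $[\lambda x_0]$ for some $\lambda$. Thus $\tau$ is onto. It follows that $W_{x_0}$ is one-dimensional and
that $\tau$ is an isomorphism $K\to K'$.

Choose a nonzero $w\in W_{x_0}$ and put $w_x=[x]w$. This vector spans $W_x$, and
\[
\bar\phi w_x=[\phi x]w=\sum_y[\lambda_yy]w=\sum_y\tau(\lambda_y)w_y.\qedhere
\]
\end{proof}

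\subsection{A new basis}
Call $\phi\in\End F$ \emph{linear} if $\phi X\subseteq KX$.

\begin{lem}\label{basis}
The algebra $F'$ has a free generating set $(\tilde x)_{x\in X}$ with the following property. If $\phi$ is linear
and $\phi x=\sum_y\lambda_yy$, then $T(\phi)\tilde x=\sum_y\tau(\lambda_y)\tilde y$.
\end{lem}
\begin{proof}
For $\lambda\in K$, let $h_\lambda$ be the image under $T$ of the endomorphism multiplying all generators by
$\lambda$. Then $h_\lambda h_\mu=h_{\lambda\mu}$. By Lemma~\ref{linear}, $h_\lambda$ acts on $F'_{\ge n}/F'_{>n}$
as the scalar $\tau(\lambda)^n$.

Take $\mu\in K^*$ that is not a root of unity. Then $F'/F'_{>D}$ is the direct sum of the eigenspaces of $h_\mu$
with the distinct eigenvalues $\tau(\mu)^n$, $0\le n\le D$. The $n$th eigenspace is invariant under $h_\lambda$
and maps isomorphically onto $F'_{\ge n}/F'_{>n}$. So $h_\lambda$ acts on it as $\tau(\lambda)^n$. Consequently,
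for each $u\in F'$, every homogeneous component of $h_\lambda u$ is an ordinary polynomial in $\tau(\lambda)$ with
vector coefficients.

Since $K$ is uncountable, there is $D$ such that $\deg h_\lambda u\le D$ for infinitely many $\lambda$. The
components of higher degree then vanish for all $\lambda$. So the span of the $h_\lambda u$ embeds equivariantly in
$F'/F'_{>D}$. This proves that
\[
F'=\bigoplus_{n\ge0}U_n,\qquad U_n=\{u\in F':\ h_\lambda u=\tau(\lambda)^nu\text{ for all }\lambda\}.
\]
The lowest component of a nonzero element of $U_n$ has degree $n$. Hence $U_n$ maps isomorphically onto $F'_{\ge
n}/F'_{>n}$.

Let $\tilde x\in U_1$ be the lift of $w_x$, and let $\kappa\in\End F'$ map $X'$ bijectively onto $\{\tilde x:x\in
X\}$. It is invertible on $W$, and hence on each $F'_{\ge n}/F'_{>n}$. Also $\kappa F'_n\subseteq U_n$. So $\kappa$
maps $F'_n$ isomorphically onto $U_n$ for every $n$, and is an automorphism.

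If $\phi$ is linear, then $T(\phi)$ commutes with all $h_\lambda$. It therefore preserves $U_1$, and acts on it as
it does on $W$. Lemma~\ref{linear} gives the required formula.
\end{proof}

\subsection{The main function}
Following \cite[Section 2.3]{PZ}, define
\[
s:F\to F',\qquad s(u)=T(\alpha_u)\tilde x_0.
\]
The map $u\mapsto\alpha_u$ is a bijection of $F$ onto $(\End F)\e_{x_0}$. By Lemma~\ref{basis}, $T$ maps this set
onto the set of endomorphisms of $F'$ that kill all $\tilde x$ with $x\ne x_0$. So $s$ is a bijection. From
$\phi\alpha_u=\alpha_{\phi u}$ we get
\begin{equation}\label{conj}
s\phi=T(\phi)s\qquad(\phi\in\End F).
\end{equation}
By Lemma~\ref{basis}, $s(\lambda x+\mu y)=\tau(\lambda)\tilde x+\tau(\mu)\tilde y$ for $x,y\in X$. Substituting
arbitrary elements for $x$ and $y$ by means of \eqref{conj}, we see that $s$ is semilinear. Applying \eqref{conj}
to the endomorphisms that rescale generators, we see that $s$ preserves multidegrees with respect to the bases $X$
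and $\{\tilde x\}$.

Let $\omega$ be an $n$-ary operation of $\V$, and let $x_1,\ldots,x_n\in X$ be distinct. Then
$s(\omega(x_1,\ldots,x_n))$ is a multilinear element $\omega^*(\tilde x_1,\ldots,\tilde x_n)$ of $F'$. By
\eqref{conj},
\begin{equation}\label{derived}
s(\omega(u_1,\ldots,u_n))=\omega^*(su_1,\ldots,su_n)\qquad(u_1,\ldots,u_n\in F).
\end{equation}
The same argument applies to $s^{-1}$. Conversely, if a semilinear bijection and its inverse both have the
property \eqref{derived}, then it clearly conjugates $\Aut F$ onto $\Aut F'$. Finally, \eqref{conj} shows that
$s(F(\Sigma))=F'(s\Sigma)$, and that $s$ conjugates homomorphisms between these algebras to homomorphisms. We have
proved the following.

\begin{thm}\label{main}
Let $F$ and $F'$ be free algebras of countably infinite rank in connected varieties $\V$ and $\V'$ of linear
algebras over uncountable fields $K$ and $K'$. The isomorphisms $\Aut F\to\Aut F'$ are exactly the maps $g\mapsto
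sgs^{-1}$, where $s:F\to F'$ is a semilinear bijection such that $s$ and $s^{-1}$ carry every basic operation to a
multilinear term operation.

One can choose $s$ so that it takes $X$ to a free generating set of $F'$ and preserves multidegrees. In particular,
if the abstract groups $\Aut F$ and $\Aut F'$ are isomorphic, then $K\cong K'$ and
$\Theta^0(\V)\cong\Theta^0(\V')$.
\end{thm}

\section{POLYNOMIAL, ASSOCIATIVE AND LIE ALGEBRAS}

Let $\V$ be any variety of algebras with one nonzero multiplication, with or without a unit. The multilinear
elements in two generators are spanned by $xy$ and $yx$. By Theorem~\ref{main}, every automorphism of $G$ is
therefore the conjugation by a semilinear bijection $s$ of $F$ with
\begin{equation}\label{product}
s(uv)=p\,s(u)s(v)+q\,s(v)s(u),\qquad p,q\in K,\quad(p,q)\ne(0,0).
\end{equation}
Multiplying $s$ by a nonzero scalar does not change this conjugation.

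If $\V$ is commutative or anticommutative, we may take $q=0$. Then $ps$ is a semilinear automorphism of $F$. This
gives the following.

\begin{cor}\label{comm}
In every variety of commutative or anticommutative algebras over an uncountable field, with nonzero
multiplication, all automorphisms of $\Aut F$ are semi-inner. This includes all such varieties of Lie, Jordan and
Malcev algebras.
\end{cor}

Now let $F=K\langle X\rangle$ be the free associative algebra with unit. The operation $x\circ y=pxy+qyx$ must be
associative. The monomial $yxz$ has coefficient $pq$ in $(x\circ y)\circ z$ and coefficient $0$ in $x\circ(y\circ
z)$. So $pq=0$, and $(p+q)s$ is a semilinear automorphism or anti-automorphism of $F$. We arrive at the same answer
for the group as was found in \cite[Section 3]{PZ} for the category.

\begin{thm}\label{classical}
Let $K$ be an uncountable field and $X$ a countably infinite set.
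\begin{enumerate}
\item Let $F$ be the polynomial algebra $K[X]$ or the free Lie algebra on $X$. Every automorphism of the group
$\Aut F$ is the conjugation by a unique semilinear automorphism of $F$, and $\Out(\Aut F)\cong\Aut K$.
\item Let $F=K\langle X\rangle$. Every automorphism of the group $\Aut F$ is the conjugation by a unique semilinear
automorphism or anti-automorphism of $F$, and $\Out(\Aut F)\cong\Aut K\times\Z/2$.
\end{enumerate}
\end{thm}
\begin{proof}
Existence was shown above. For uniqueness, let $s$ be a map of the stated kind that commutes with $G$, and let
$\tau$ be its field automorphism. Commutation with $S$ and with the rescalings of generators shows that
$s(x)=cx^m$, with the same $c\in K^*$ and $m$ for all $x\in X$, and that $\tau(\lambda)=\lambda^m$. In the Lie case
$m=1$ automatically. In the other cases $m=1$ because $s$ is surjective. So $\tau$ is the identity.

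Commutation with $x\mapsto x+yz$, for distinct $x,y,z\in X$, gives $s(yz)=c\,yz$. But $s(yz)$ is $c^2yz$ for an
automorphism, and $c^2zy$ for an anti-automorphism. This excludes anti-automorphisms in case (2), and gives $c=1$.
Hence $s=1$.

The group of semilinear automorphisms of $F$ is $G\rtimes\Aut K$, where $\Aut K$ acts on coefficients. In case (2)
one adjoins the mirror map, which reverses all words and commutes with $\Aut K$. The formulas for $\Out(\Aut F)$
follow.
\end{proof}

For the polynomial, free Lie and free associative algebras, the multilinear component in three generators has
dimension $1$, $2$ and $6$ respectively. So Theorem~\ref{main} also gives the following.

\begin{cor}
For the polynomial, free Lie and free associative algebras of countably infinite rank over uncountable fields, the
abstract group $\Aut F$ determines both the field and the kind of algebra.
\end{cor}

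This is false in rank two, where $\Aut K[x,y]\cong\Aut K\langle x,y\rangle$ by the theorem of Czerniakiewicz and
Makar-Limanov \cite{Cz,ML}.

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, Symmetric groups as products of abelian subgroups, Bull. London Math. Soc. 34 (2002),
451--456.

\bibitem{An} R. D. Anderson, The algebraic simplicity of certain groups of homeomorphisms, Amer. J. Math. 80
(1958), 955--963.

\bibitem{BL} A. Belov-Kanel, R. Lipyanski, Automorphisms of the endomorphism semigroup of a free commutative
algebra, arXiv:0903.4839.

\bibitem{BE} R. M. Bryant, D. M. Evans, The small index property for free groups and relatively free groups, J.
London Math. Soc. (2) 55 (1997), 363--369.

\bibitem{Cz} A. J. Czerniakiewicz, Automorphisms of a free associative algebra of rank 2, I, II, Trans. Amer.
Math. Soc. 160 (1971), 393--401; 171 (1972), 309--315.

\bibitem{De} J. D\'eserti, Sur le groupe des automorphismes polynomiaux du plan affine, J. Algebra 297 (2006),
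584--599.

\bibitem{DNT} J. D. Dixon, P. M. Neumann, S. Thomas, Subgroups of small index in infinite symmetric groups, Bull.
London Math. Soc. 18 (1986), 580--586.

\bibitem{BBL} A. Kanel-Belov, A. Berzins, R. Lipyanski, Automorphisms of the semigroup of endomorphisms of free
associative algebras, arXiv:math/0512273.

\bibitem{KYE} A. Kanel-Belov, J.-T. Yu, A. Elishev, On the augmentation topology of automorphism groups of affine
spaces and algebras, Internat. J. Algebra Comput. 28 (2018), 1449--1485.

\bibitem{KS} H. Kraft, I. Stampfli, On automorphisms of the affine Cremona group, Ann. Inst. Fourier 63 (2013),
1137--1148.

\bibitem{MN} H. D. Macpherson, P. M. Neumann, Subgroups of infinite symmetric groups, J. London Math. Soc. (2) 42
(1990), 64--84.

\bibitem{ML} L. Makar-Limanov, Automorphisms of a free algebra with two generators, Funct. Anal. Appl. 4 (1970),
262--264.

\bibitem{MPP} G. Mashevitzky, B. Plotkin, E. Plotkin, Automorphisms of the category of free Lie algebras, J.
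Algebra 282 (2004), 490--512.

\bibitem{OM} O. T. O'Meara, A general isomorphism theory for linear groups, J. Algebra 44 (1977), 93--142.

\bibitem{Pl} B. Plotkin, Problems in algebra inspired by universal algebraic geometry, arXiv:math/0406101.

\bibitem{PZ} B. Plotkin, G. Zhitomirski, On automorphisms of categories of free algebras of some varieties,
arXiv:math/0501331.

\bibitem{RS} R. Rubinfeld, M. Sudan, Robust characterizations of polynomials with applications to program testing,
SIAM J. Comput. 25 (1996), 252--271.

\bibitem{Sz} L. Sz\'ekelyhidi, On a class of linear functional equations, Publ. Math. Debrecen 29 (1982), 19--28.

\bibitem{To1} V. Tolstykh, The automorphism tower of a free group, J. London Math. Soc. (2) 61 (2000), 423--440.

\bibitem{To2} V. Tolstykh, Small conjugacy classes in the automorphism groups of relatively free groups,
arXiv:1003.4762.

\bibitem{To3} V. Tolstykh, The small index property for free nilpotent groups, arXiv:1111.5635.

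\end{thebibliography}

\end{document}
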